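\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\tr}{tr}

\title{Convexification of non-commutative matrix inequalities is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

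\begin{document}
\maketitle

Abstract: We prove that no algorithm decides whether a matrix inequality in
non-commuting variables can be made convex by a holomorphic change of variables.
This holds for bounded sets in three variables, and for bilinear inequalities.
For bounded free polyhedra we use a realization formula to show that the problem
is equivalent to the complement of the halting problem. For general inequalities
it remains undecidable when arbitrary homeomorphisms are allowed.

\section{Introduction}

\subsection{Matrix inequalities and changes of variable}

A matrix inequality in the non-commuting variables $x_1,\dots,x_d$ is a condition
$p(x,x^*)>0$, where $p$ is a self-adjoint matrix of free polynomials and the
unknowns are square matrices of any size. An example in two variables is
\[
1-x_1x_1^*-(x_2-2x_1^2)(x_2-2x_1^2)^*\ >\ 0 .
\]
Its solution set is not convex, but the substitution
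$(x_1,x_2)\mapsto(x_1,x_2-2x_1^2)$ carries it onto a ball. This paper is about
recognizing when such a substitution exists.

Write $\M_n$ for the complex $n$-by-$n$ matrices and $\M^d=\bigcup_n\M_n^d$. The
$n$th \emph{level} of $\Omega\subseteq\M^d$ is $\Omega(n)=\Omega\cap\M_n^d$. We
call $\Omega$ \emph{bounded} if one constant bounds it on all levels. An
\emph{nc-domain} has open levels and is closed under direct sums and unitary
conjugations. An \emph{nc-map} preserves levels and respects direct sums and
similarities. It is \emph{holomorphic} if it is so on each level, and a
\emph{biholomorphism} if it is also bijective.

\begin{defin}\label{def:convexifiable}
An nc-domain is \emph{matrix convex} if it is closed under the compressions
$X\mapsto V^*XV$, with $V$ an isometry. An nc-domain is \emph{convexifiable} if
there is a biholomorphism from it onto a matrix convex domain.
\end{defin}

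For a $d$-tuple $A$ of operators, put $\Lambda_A(X)=\sum_jA_j\otimes X_j$ and
\begin{equation}\label{eq:DA}
\cD_A=\{X\in\M^d:\ I+\Lambda_A(X)+\Lambda_A(X)^*\text{ is positive and invertible}\}.
\end{equation}
This is a matrix convex domain. When the $A_j$ are matrices it is the solution set
of a linear matrix inequality (LMI), and is called a \emph{free spectrahedron}.
One example is the row ball $\B_d=\{X:\|(X_1\ \cdots\ X_d)\|<1\}$.

Dimension-free matrix inequalities arise in linear systems theory, where one wants
to replace them by LMIs. Helton and McCullough \cite{HM} proved that a bounded
convex solution set is a free spectrahedron. Helton, Klep, McCullough and
Vol\v{c}i\v{c} \cite{HKMV21} gave an algorithm that decides whether a solution set
is convex, and finds the LMI when it is. The next question in their program is to
determine which non-convex solution sets are convexifiable; see \cite{HKM12} and
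the introductions of \cite{AHKM,DHKMV}.

That question has been approached from several sides: by Helton, Klep and
McCullough \cite{HKM11}, who proved that proper nc-maps are injective; by Augat,
Helton, Klep and McCullough \cite{AHKM}, who classified the biholomorphisms between
generic free spectrahedra; by Helton, Klep, McCullough and Vol\v{c}i\v{c}
\cite{HKMV20}, who classified those from ball-like spectrahedra to arbitrary ones;
and by Dym, Helton, Klep, McCullough and Vol\v{c}i\v{c} \cite{DHKMV}, who gave a
computable test for the plurisubharmonicity of a free rational function. The
recent preprint \cite{LMI} studies the corresponding question for scalar
variables. As far as we know, it has remained open whether convexifiability can be
tested. We show that it cannot, even on the following class of domains from Agler
and McCarthy \cite{AM}.

\begin{defin}\label{def:polyhedron}
Let $\delta$ be a matrix of free polynomials in $x_1,\dots,x_d$ with $\delta(0)=0$.
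The \emph{free polyhedron} of $\delta$ is $G_\delta=\{X\in\M^d:\|\delta(X)\|<1\}$.
Its \emph{principal component} $G^0_\delta$ is the nc-domain whose $n$th level is
the component of $0$ in $G_\delta(n)$. We call $\delta$ \emph{bilinear} if the
variables split into two groups $y$ and $z$ so that only the monomials $y_j$,
$z_s$, $y_jz_s$ and $z_sy_j$ occur in $\delta$.
\end{defin}

The polyhedron $G_\delta$ is the solution set of
$\left(\begin{smallmatrix}I&\delta\\ \delta^*&I\end{smallmatrix}\right)>0$. For
bilinear $\delta$ this is a bilinear matrix inequality.

\medskip
{\bf Theorem \ref{thm:main}.} From a Turing machine one can compute a matrix
$\delta$ of free polynomials with rational coefficients and $\delta(0)=0$, such
that $G_\delta$ is bounded, its levels are contractible, and the following hold.

(i) If the machine does not halt, a polynomial map carries $G_\delta$
biholomorphically onto $\B_d$.

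(ii) If the machine halts, $G_\delta$ is not convexifiable.

One can arrange either that $d$ is any prescribed integer $\ge3$, or that $\delta$
is bilinear.
\medskip

So the problem is undecidable whether the change of variables is required to be
polynomial, rational or only holomorphic, and whether the target is the row ball, a
free spectrahedron or any matrix convex domain. For inequalities that do not define
polyhedra, one may even allow substitutions that involve adjoints or that depend on
the size of the matrices.

\medskip
{\bf Theorem \ref{thm:top}.} From a Turing machine one can compute a matrix
inequality in four variables, with rational coefficients, whose solution set is
bounded and has connected levels. If the machine does not halt, a polynomial map
carries this set biholomorphically onto a free spectrahedron. If the machine halts,
some level is not homeomorphic to a convex set.
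\medskip

For polyhedra there is a matching upper bound.

\medskip
{\bf Theorem \ref{thm:complete}.} There is an algorithm which, given $\delta$ with
coefficients in $\mathbb{Q}[i]$, $\delta(0)=0$ and $G_\delta$ bounded, halts if and
only if $G^0_\delta$ is not convexifiable. Hence convexifiability of these domains
is $\Pi^0_1$-complete. It is decidable for those $\delta$ that do not split as a
direct sum.

\subsection{The role of the realization formula}

The polyhedra in Theorem~\ref{thm:main} have $\delta=f\oplus\psi$. Here $f$ is a
polynomial biholomorphism of $G_f$ onto the ball, and $\psi$ is homogeneous of
degree two. The power series of $f^{-1}$ enumerates a context-free language, and
the constraint $\|\psi\|<1$ is redundant exactly when the grammar is unambiguous.

It remains to show that when $\psi$ does cut off a piece of $G_f$, however small,
no holomorphic change of variables restores convexity. For this we use the main
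idea of Agler and McCarthy \cite{AM}. They show that a function contractive on
$G_\delta$ is a transfer function of $\delta$. Their proof separates the function
from a cone of models, turns the separating functional into a point of $G_\delta$,
and ends with a lurking isometry. A convexifiable polyhedron has a second defining
function, which comes from the convex set. We realize one extremal function in
terms of both defining functions and compare the results. The outcome is the
following.

\medskip
{\bf Corollary \ref{cor:obstruction}.} Let $\delta=f\oplus\psi$, where $G_\delta$
is bounded and $\psi$ has no linear terms. If $G^0_\delta$ is convexifiable, then
$\|\psi(X)\|\le1$ for every strictly upper triangular tuple $X$ in $G_f$.
\medskip

The second defining function is operator-valued and is not a polynomial, so the
theorem of \cite{AM} does not apply as stated. We prove the version we need, for
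formal power series, by the same method. Related realization theorems are due to
Ball, Groenewald and Malakorn \cite{BGM} and to Ball, Marx and Vinnikov \cite{BMV}.
For linear pencils, the form we use is the analytic Positivstellensatz of
\cite{AHKM}. Our comparison of defining functions is modeled on the uniqueness of
minimal LMIs \cite{HKM13}, and uses maximal dilations in the sense of Dritschel and
McCullough \cite{DM} and Arveson \cite{Arv}.

\section{Structure of the Paper}

Section~\ref{sec:basic} collects facts about series, nilpotent points and matrix
convex domains. In Section~\ref{sec:real} we prove the realization formula
(Theorem~\ref{thm:real}) and use it to compare two defining functions of one set
(Proposition~\ref{prop:common}). In Section~\ref{sec:crit} we deduce a condition
for convexifiability (Proposition~\ref{prop:crit}), which serves for both the lower
and the upper bound.

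Section~\ref{sec:words} encodes Post's correspondence problem in a free polyhedron,
and does not depend on Sections~\ref{sec:real} and~\ref{sec:crit}. The three
theorems are proved in Section~\ref{sec:undec}. Section~\ref{sec:index} is an index.

\section{Basic Notions}\label{sec:basic}

\subsection{Series and nilpotent points}

By a \emph{series} we mean a formal sum $\delta=\sum_{w\ne\emptyset}\delta_ww$ over
the non-empty words in $x_1,\dots,x_d$. Its coefficients are bounded operators from
one separable Hilbert space to another. Thus a series has no constant term. It is
\emph{square} if the two spaces coincide, which can always be arranged by adding
zero rows and columns.

Let $\cN_n$ be the space of $d$-tuples of strictly upper triangular $n$-by-$n$
matrices, and let $\cN=\bigcup_n\cN_n$. For $X\in\cN$ the sum
$\delta(X)=\sum\delta_w\otimes w(X)$ is finite. Put
\begin{equation}\label{eq:N}
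N_\delta=\{X\in\cN:\|\delta(X)\|<1\}.
\end{equation}

\begin{lem}\label{lem:scale}
Each level of $N_\delta$ is connected and contains $0$, and its closure is
$\{X\in\cN_n:\|\delta(X)\|\le1\}$. If $\epsilon$ is a series with
$\|\epsilon\|\le1$ on $N_\delta$, then $N_\delta\subseteq N_\epsilon$.
\end{lem}

\begin{proof}
Let $X_\lambda$ be obtained from $X$ by multiplying each $(i,j)$ entry by
$\lambda^{j-i}$. For $|\lambda|=1$ this is a unitary conjugation. So the Schwarz
lemma gives $\|\delta(X_\lambda)\|\le|\lambda|\,\|\delta(X)\|$ for $|\lambda|\le1$,
which proves the first sentence. If $X\in N_\delta$, then $X_\lambda\in N_\delta$
for some $\lambda>1$, and so $\|\epsilon(X)\|\le1/\lambda$.
\end{proof}

\subsection{The Cayley transform}

For an operator $T$ with $I-T$ invertible, or for a square series $T$, let
$\Cay(T)=T(I-T)^{-1}$. If $H=\Cay(T)$, then $T=H(I+H)^{-1}$. For operators,
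\begin{equation}\label{eq:cay}
I+H+H^*=(I+H)^*(I-T^*T)(I+H),
\end{equation}
and for $0\le r\le1$
\begin{equation}\label{eq:cayr}
\|T\|\le r\quad\Longleftrightarrow\quad(1-r^2)H^*H\le r^2(I+H+H^*).
\end{equation}
The inequality on the right of \eqref{eq:cayr} passes to compressions of $H$.

\begin{defin}\label{def:herglotz}
A square series $h$ is \emph{Herglotz} on $N\subseteq\cN$ if
$I+h(X)+h(X)^*\ge0$ for all $X\in N$.
\end{defin}

\subsection{Blocks and ampliations}

\begin{defin}\label{def:block}
A series $\kappa$ is a \emph{block} of $\delta$ if there are isometries $V_1,V_2$
with
\[
\delta V_1=V_2\kappa\qquad\text{and}\qquad V_2^*\delta=\kappa V_1^* .
\]
If $\delta$ is square, an \emph{ampliation} of $\delta$ is a series
$\delta^\pi=\sum\pi(\delta_w)w$. Here $\pi$ is a possibly degenerate
representation, on a separable space, of the $C^*$-algebra generated by the
$\delta_w$.
\end{defin}

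So $\kappa$ is a block of $\delta$ when $\delta=\kappa\oplus\psi$ after constant
unitary changes of basis in the domain and in the range. This relation is
transitive. Neither passing to a block nor passing to an ampliation increases
$\|\delta(X)\|$.

\subsection{Matrix convex domains}

\begin{lem}\label{lem:EW}
Every matrix convex domain $\cK$ containing $0$ equals $\cD_B$ for some tuple $B$
of operators on a separable Hilbert space.
\end{lem}

\begin{proof}
We use the separation theorem of Effros and Winkler \cite{EW}. It says that for
each $X$ outside the closure of $\cK$ there is a tuple $A$ of matrices such that
$I+\Lambda_A+\Lambda_A^*$ is positive semi-definite on $\cK$ but not at $X$.
Countably many such $A$ separate all these points. They are uniformly bounded,
since $\cK(1)$ is a neighborhood of $0$. Let $B$ be their direct sum. Then $\cK(n)$
and $\cD_B(n)$ are open convex sets with the same closure, so they are equal.
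\end{proof}

We shall also use Taylor expansions \cite[Chapter 7]{KVV}. If $F$ is a holomorphic
nc-map with $F(0)=0$, there is a tuple of scalar series whose homogeneous parts
sum to $F$ near $0$ on every level. We denote it by $\hat F$.

\section{Realizations on Nilpotent Points}\label{sec:real}

\subsection{The realization formula}

\begin{thm}\label{thm:real}
Let $\delta$ be a square series. A square series $h$ is Herglotz on $N_\delta$ if
and only if there are an ampliation $\delta^\pi$, a unitary $U$ and an isometry $V$
such that
\begin{equation}\label{eq:real}
h=V^*\Cay(U\delta^\pi)V .
\end{equation}
\end{thm}

\begin{proof}
Sufficiency follows from \eqref{eq:cay}. For necessity, let the coefficients of
$\delta$ act on $\cH$ and those of $h$ on $\cE$. Define operators $R_{v,w}$, indexed
by all pairs of words, by
\[
R_{\emptyset,\emptyset}=I,\qquad R_{\emptyset,w}=h_w,\qquad
R_{w,\emptyset}=h_w^*,\qquad R_{v,w}=0\qquad(v,w\ne\emptyset).
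\]

\emph{Step 1.} Assume for now that $\cE$ is finite dimensional. Fix $k$, and discard
all words longer than $k$. For a polynomial $u$ with coefficients in
$\cL(\cE,\cH^{(\infty)})$, possibly with a constant term, let $[u]$ be the matrix
$(u_v^*u_w)_{v,w}$. The matrices $[u]-[\delta u]$ form a convex cone $\mathcal C$.
Since $\delta^{k+1}u=0$, every $[u]$ is a telescoping sum of elements of
$\mathcal C$, and so lies in $\mathcal C$. We claim that $R$ is in the closure of
$\mathcal C$.

If not, there is a real linear functional $\ell$ on the self-adjoint matrices with
$\ell\ge0$ on $\mathcal C$ and $\ell(R)<0$. For small $\tau>0$, the functional
$\ell_0(Q)=\sum_w\tau^{2|w|}\tr Q_{w,w}$ is also non-negative on $\mathcal C$. Indeed,
multiplication by a variable has norm at most $\tau$ for the norm
$\ell_0([u])^{1/2}$. Adding a small multiple of $\ell_0$ to $\ell$, we may assume
that $\ell([u])>0$ for all $u\ne0$. Extend $\ell$ complex linearly.

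Let $\cV$ be the space of polynomials of degree at most $k$ with coefficients in
$\cL(\cE,\C)$, with the inner product
$\langle a,b\rangle=\ell\big((b_v^*a_w)_{v,w}\big)$. Let $X_j$ be left
multiplication by $x_j$ on $\cV$. The tuple $X$ is jointly nilpotent, so it lies in
$\cN$ in a suitable orthonormal basis. The space $\cH\otimes\cV$ consists of the
polynomials $u$ with coefficients in $\cL(\cE,\cH)$, with $\|u\|^2=\ell([u])$, and
$\delta(X)u=\delta u$. Since $\ell\ge0$ on $\mathcal C$, we get $\|\delta(X)\|\le1$.
By Lemma~\ref{lem:scale}, $I+h(X)+h(X)^*\ge0$ on $\cE\otimes\cV$. Testing this on
the constant polynomial $I_\cE$ gives $\ell(R)\ge0$, a contradiction.

\emph{Step 2.} For general $\cE$, let $P_k$ be finite rank projections increasing to
$I$. By Step 1 applied to the compression of $h$ to $P_k\cE$, there are polynomials
$u^{(k)}=u^{(k)}P_k$ with
\[
\big\|P_kR_{v,w}P_k-u^{(k)*}_vu^{(k)}_w+(\delta u^{(k)})_v^*(\delta u^{(k)})_w\big\|
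\le1/k\qquad(|v|,|w|\le k).
\]
The coefficient $(\delta u)_w$ involves only coefficients of $u$ at shorter words.
Taking $v=w$ and inducting on $|w|$, we see that $\|u_w^{(k)}\|$ is bounded in $k$
for each $w$.

Let $\cM$ be an ultrapower of $\cH^{(\infty)}$ along a free ultrafilter on
$\mathbb N$, and let $\pi$ be the diagonal action on $\cM$ of the $C^*$-algebra
generated by the $\delta_w$. Define $u_w\xi$ to be the class of
$(u_w^{(k)}\xi)_k$. Then, for $v,w\ne\emptyset$,
\begin{equation}\label{eq:model}
u_\emptyset^*u_\emptyset=I,\qquad u_\emptyset^*u_w=h_w,\qquad
u_v^*u_w=(\delta^\pi u)_v^*(\delta^\pi u)_w .
\end{equation}
Replace $\cM$ by a separable reducing subspace for $\pi$ that contains the ranges of
all the $u_w$. Then add a separable infinite dimensional summand on which $\pi=0$.

\emph{Step 3.} By \eqref{eq:model}, the assignment
$(\delta^\pi u)_w\xi\mapsto u_w\xi$, for $w\ne\emptyset$, defines an isometry between
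two subspaces of $\cM$. Both have infinite codimension, so it extends to a unitary
$U$. Put $V=u_\emptyset$. Then $u=V+U\delta^\pi u$, so $u=(I-U\delta^\pi)^{-1}V$.
Hence $h=V^*(u-V)=V^*\Cay(U\delta^\pi)V$.
\end{proof}

\subsection{Maximal series}

Fix $N=N_\delta$. If $h$ and $\tilde h$ are Herglotz on $N$ and $h=V^*\tilde hV$
for an isometry $V$, we call $\tilde h$ a \emph{dilation} of $h$. We call $h$
\emph{maximal} if, for every dilation, the range of $V$ reduces all the
coefficients of $\tilde h$. The next lemma is proved by the argument of
\cite{DM,Arv}.

\begin{lem}\label{lem:max}
Every Herglotz series on $N$ has a maximal dilation.
\end{lem}

\begin{proof}
Let $w=x_{i_1}\cdots x_{i_m}$, and put $X_j=\tau\sum_{l:\,i_l=j}e_{l,l+1}$, where
the $e_{l,l+1}$ are matrix units in $\M_{m+1}$. For small $\tau$ we have $X\in N$.
The $(1,m+1)$ entry of $h(X)$ is $\tau^mh_w$, so $\|h_w\|\le\tau^{-m}$ for every
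Herglotz series $h$ on $N$. Therefore an increasing chain of dilations has a limit,
which is again Herglotz.

Build a chain $h=h^{(1)},h^{(2)},\dots$ as follows. At stage $k$ we are given a word
$w$, a vector $\xi$ in the space of $h^{(k)}$, and a symbol $\sharp\in\{1,*\}$. We
choose a dilation $h^{(k+1)}$ of $h^{(k)}$ for which $\|(h_w^{(k+1)})^\sharp\xi\|$
is within $1/k$ of its supremum over all dilations of $h^{(k)}$. Schedule the
stages so that each triple $(w,\xi,\sharp)$ occurs infinitely often, as $\xi$ runs
through a countable dense subset of each space in the chain.

Let $g$ be the limit. A dilation $\tilde g$ of $g$ is a dilation of every $h^{(k)}$.
So $\|\tilde g_w^\sharp\xi\|\le\|g_w^\sharp\xi\|$ for a dense set of $\xi$ in the
space of $g$. As $g_w^\sharp\xi$ is the projection of $\tilde g_w^\sharp\xi$ onto
that space, the two vectors are equal. Thus $g$ is maximal.
\end{proof}

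\begin{prop}\label{prop:common}
Let $\delta\neq0$ be a series with matrix coefficients, and let $\epsilon$ be a
square series with $N_\epsilon=N_\delta$. Then there is a block $\kappa$ of $\delta$
such that $N_\kappa=N_\delta$ and $\kappa$ is a block of an ampliation of
$\epsilon$.
\end{prop}

\begin{proof}
Pad $\delta$ to a square series $\tilde\delta$ with at least one zero row and one
zero column. Let $h=\Cay(\phi)$ be a maximal dilation of $\Cay(\tilde\delta)$. By
\eqref{eq:cay} and Lemma~\ref{lem:scale}, $N_\delta\subseteq N_\phi$. By
\eqref{eq:cayr}, $N_\phi\subseteq N_\delta$.

Theorem~\ref{thm:real} gives $h=V^*\Cay(U\epsilon^\pi)V$. Since $h$ is maximal, the
range of $V$ reduces the coefficients of $\Cay(U\epsilon^\pi)$, and hence those of
$U\epsilon^\pi$. The restriction of $U\epsilon^\pi$ to it is $h(I+h)^{-1}=\phi$. So
$\phi$ is a block of $\epsilon^\pi$, with $V_1=V$ and $V_2=U^*V$. In the same way
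$\phi$ is a block of an ampliation of $\tilde\delta$. Every representation of a
$C^*$-algebra of matrices is contained in the sum of a multiple of the identity
representation and a zero representation. So $\phi$ is a block of
$\tilde\delta^{(\infty)}$.

Consider the finite dimensional $C^*$-algebra generated by the matrices
\[
\begin{pmatrix}0&\tilde\delta_w\\0&0\end{pmatrix},\qquad
\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0\\0&I\end{pmatrix}.
\]
Blocks of $\tilde\delta$ and of $\tilde\delta^{(\infty)}$ correspond to
subrepresentations of its identity representation and of the infinite multiple of
that representation. Decomposing into irreducibles, we find that $\phi$ is a direct
sum of copies of irreducible blocks of $\tilde\delta$. Keep one copy of each
non-zero one that occurs, and let $\kappa$ be their direct sum. Then $\kappa$ is a
block of both $\delta$ and $\phi$, and $\|\kappa(X)\|=\|\phi(X)\|$ for $X\in\cN$.
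\end{proof}

\section{Convexifiable Polyhedra}\label{sec:crit}

\begin{prop}\label{prop:crit}
Let $\delta$ be a matrix of free polynomials with $\delta(0)=0$ and $G_\delta$
bounded. Then $G^0_\delta$ is convexifiable if and only if there are a block
$\kappa$ of $\delta$ and a contractive matrix $C$ such that

(a) $\|\delta(X)\|\le1$ for every $X\in N_\kappa$;

(b) every coefficient of the series $\kappa(I-C\kappa)^{-1}$ lies in the span of
$E_1,\dots,E_d$, where $E_j$ is the coefficient of $x_j$ in $\kappa$.
\end{prop}

\begin{proof}
Write $\Omega=G^0_\delta$. By Lemma~\ref{lem:scale}, $\Omega\cap\cN=N_\delta$.

\emph{Necessity.} Let $F$ be a biholomorphism of $\Omega$ onto a matrix convex
domain. After a translation, $F(0)=0$. By Lemma~\ref{lem:EW} the image is some
$\cD_B$. Define the series
\[
\epsilon=\Lambda_B(\hat F)\big(I+\Lambda_B(\hat F)\big)^{-1}.
\]
By \eqref{eq:cay}, $N_\epsilon=\{X\in\cN:\hat F(X)\in\cD_B\}$. The identity theorem
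gives $F=\hat F$ on $N_\delta$, so $N_\delta\subseteq N_\epsilon$. Suppose points
$X^{(k)}\in N_\delta(n)$ converge to $X\in N_\epsilon$. Then
$F(X^{(k)})\to\hat F(X)\in\cD_B$, and continuity of $F^{-1}$ gives $X\in\Omega$. So
$N_\delta(n)$ is open and closed in the connected set $N_\epsilon(n)$. Hence
$N_\delta=N_\epsilon$.

Let $\kappa$ be given by Proposition~\ref{prop:common}. It satisfies (a), and it is
a block of some $\epsilon^\pi$, with isometries $V_1,V_2$. Since $F'(0)$ is
invertible, the linear coefficients of $\epsilon$ have the same span as the $B_j$.
So $\pi(B_j)$ is defined, and
\[
V_2^*\pi(B_j)=B_j'V_1^*,\qquad\text{where}\quad B_j'=V_2^*\pi(B_j)V_1 .
\]
Moreover the $B'_j$ have the same span as the $E_j$. Now multiply the identity
\[
\epsilon^\pi=\Lambda_{\pi(B)}(\hat F)(I-\epsilon^\pi)
\]
by $V_2^*$ on the left and $V_1$ on the right. With $C=V_1^*V_2$ this gives
$\kappa=\Lambda_{B'}(\hat F)(I-C\kappa)$, which proves (b).

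\emph{Sufficiency.} The $E_j$ are linearly independent. For if $\sum a_jE_j=0$, then
the tuple $\left(\begin{smallmatrix}0&\lambda a_j\\0&0\end{smallmatrix}\right)_j$
lies in $N_\kappa$ for every $\lambda\in\C$. By (a) it is annihilated by $\delta$,
and boundedness of $G_\delta$ forces $a=0$.

Pad $\delta$ and $\kappa$ to be square for the moment. By (a), $\Cay(\delta)$ is
Herglotz on $N_\kappa$, so Theorem~\ref{thm:real} gives
$\Cay(\delta)=V^*\Cay(U\kappa^\pi)V$. Both sides define holomorphic functions on the
connected set $\Omega(n)$, so they agree there. By \eqref{eq:cayr},
$\|\delta(X)\|\le\|\kappa(X)\|$ on $\Omega$. It follows that
\begin{equation}\label{eq:proper}
\{X\in\Omega(n):\|\kappa(X)\|\le r\}\ \text{ is compact for all $n$ and all $r<1$.}
\end{equation}

By (b) and the identity theorem, the equation
$\Lambda_E(F(X))=\kappa(X)(I-C\kappa(X))^{-1}$ defines a holomorphic nc-map
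$F:\Omega\to\M^d$. Writing $\Lambda=\Lambda_E(Y)$, let
\begin{align*}
\cD&=\{Y:(I+C\Lambda)^*(I+C\Lambda)-\Lambda^*\Lambda>0\}\\
&=\{Y:I+C\Lambda+\Lambda^*C^*-\Lambda^*(I-C^*C)\Lambda>0\}.
\end{align*}
By a Schur complement, $\cD$ is a free spectrahedron. It is the set where
$T(Y)=\Lambda(I+C\Lambda)^{-1}$ is defined and has norm less than $1$. Since
$T\circ F=\kappa$, the map $F$ sends $\Omega$ into $\cD$, and by \eqref{eq:proper}
it is proper on each level.

We finish with the argument of \cite{HKM11}. If $F(X)=F(X')$, then
$\kappa(X)=\kappa(X')$. The points
\[
Z_\lambda=\begin{pmatrix}X&\lambda(X-X')\\0&X'\end{pmatrix}
\]
therefore satisfy $\kappa(Z_\lambda)=\kappa(X)\oplus\kappa(X')$. By
\eqref{eq:proper}, the set of $\lambda$ with $Z_\lambda\in\Omega$ is closed. It is
also open and contains $0$, so it is $\C$. As $\Omega$ is bounded, $X=X'$. Thus $F$
is injective, and hence open. Its image is also closed in the connected set
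$\cD(n)$, so $F$ is onto.
\end{proof}

\begin{cor}\label{cor:obstruction}
Let $\delta=f\oplus\psi$ be a matrix of free polynomials with $\delta(0)=0$.
Suppose $G_\delta$ is bounded and $\psi$ has no linear terms. If $G^0_\delta$ is
convexifiable, then $\|\psi(X)\|\le1$ for every $X\in N_f$.
\end{cor}

\begin{proof}
Take $\kappa$ and $C$ from Proposition~\ref{prop:crit}, with
$\delta V_1=V_2\kappa$. Let $Q$ be the projection onto the rows of $\psi$. Since
$\psi$ has no linear terms, $QV_2E_j=0$ for all $j$. By (b),
$QV_2\kappa(I-C\kappa)^{-1}=0$, so $QV_2\kappa=0$. Hence $V_2\kappa=(f\oplus0)V_1$,
and $\|\kappa(X)\|\le\|f(X)\|$. So $N_f\subseteq N_\kappa$, and (a) applies.
\end{proof}

\section{Polyhedra from Pairs of Words}\label{sec:words}

\subsection{Ambiguous lists}

Consider a list $(u_i,v_i)_{i=1}^k$ of pairs of non-empty words. For a finite
sequence $w=(i_1,\dots,i_n)$ of indices, possibly empty, put
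\[
u_w=u_{i_1}\cdots u_{i_n},\qquad v_w=v_{i_n}\cdots v_{i_1}.
\]
We call the list \emph{ambiguous} if $w\mapsto(u_w,v_w)$ is not injective.

An instance of Post's correspondence problem is a list $(p_i,q_i)$ of pairs of
non-empty words over an alphabet $\Sigma$. A solution is a non-empty sequence of
indices with $p_{i_1}\cdots p_{i_n}=q_{i_1}\cdots q_{i_n}$. From a Turing machine
one can compute an instance that has a solution if and only if the machine halts on
the empty input \cite{Post,Sip}. The following consequence is known
\cite{KBS,CHK}. We include a proof.

\begin{lem}\label{lem:post}
From a Turing machine one can compute a list that is ambiguous if and only if the
machine halts. The words may be taken to be products of $y_1y_1$ and $y_1y_2$.
\end{lem}

\begin{proof}
We construct pairs that satisfy a non-trivial relation under componentwise
concatenation if and only if the instance $(p_i,q_i)$ has a solution. One then
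reverses the second components, and encodes all symbols by distinct products of
$y_1y_1$ and $y_1y_2$ of a common length.

Let $l$ insert a new symbol $*$ before each letter of a word over $\Sigma$, and let
$r$ insert it after each letter. With further new symbols
$i,i',\#,\triangleright,\triangleleft$, take the pairs
\begin{align*}
A_i'&=(i',\ \triangleright\,l(p_i)),& A_i&=(i,\ l(p_i)),& A_\#&=(\#,\ {*}\,\triangleleft),\\
B_i'&=(i',\ \triangleright{*}\,r(q_i)),& B_i&=(i,\ r(q_i)),& B_\#&=(\#,\ \triangleleft).
\end{align*}
A solution gives the relation
$A'_{i_1}A_{i_2}\cdots A_{i_n}A_\#=B'_{i_1}B_{i_2}\cdots B_{i_n}B_\#$.

Conversely, take a non-trivial relation and cancel common initial factors. The first
components show that the two sides have the same indices in the same order. The
first symbol of the second component then shows that one side begins with some
$A_i'$ and the other with $B_i'$. Take the maximal initial runs
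$A'_iA_{j}A_{j'}\cdots$ and $B'_iB_{m}B_{m'}\cdots$ that have no further primed or
$\#$ factor. Let $\triangleright\,\theta$ be the longest prefix of the common second
component in which $\theta$ begins with $*$ and alternates between $*$ and letters
of $\Sigma$.

On the $B$ side, the run ends in $*$, and no factor that can follow it begins with a
letter of $\Sigma$. So $\theta$ ends in $*$. On the $A$ side, this is possible only
if the run is followed by $A_\#$. Then $\theta$ is followed by $\triangleleft$, so
the $B$ run is followed by $B_\#$. Both runs thus stop at the first $\#$, and have
the same indices. Erasing the stars from $\theta$ gives a solution.
\end{proof}

\subsection{The construction}\label{ssec:construction}

Fix a list as in Lemma~\ref{lem:post}. We attach to it a directed graph with a base
vertex $0$, in which each edge $e$ has a label $(u_e,v_e)$. There are two versions.

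(I) The graph has the single vertex $0$, and $k$ loops with labels $(u_i,v_i)$.

(II) The $i$th loop is subdivided into $|u_i|+|v_i|$ edges. The first ones are
labeled $(y_j,\emptyset)$, where $y_j$ runs through the letters of $u_i$ from left
to right. The rest are labeled $(\emptyset,y_j)$, where $y_j$ runs through the
letters of $v_i$ from right to left.

Let $m$ be the number of edges, and put $t=1/(2m)$. Our variables are
$y=(y_1,\dots,y_a)$, for any fixed $a\ge2$, together with one variable $z_s$ for
each vertex $s$. Define
\begin{equation}\label{eq:f}
\Phi_y(z)_s=t\sum_{e:\,s\to s'}u_e\,z_{s'}\,v_e,\qquad
f(y,z)=\big(y,\ z-\Phi_y(z)\big).
\end{equation}
We regard $f$ both as a map and as a $1$-by-$d$ row, so that $G_f=f^{-1}(\B_d)$.

If all $\|Y_j\|\le1$, then $\Phi_Y$ has norm at most $1/2$ for the norm
$\max_s\|Z_s\|$. So $G_f$ is bounded, and $f$ is a biholomorphism of $G_f$ onto
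$\B_d$. Writing $(y,\zeta)$ for the coordinates on $\B_d$, we have
$f^{-1}(y,\zeta)=(y,\sum_{n\ge0}\Phi_y^n(\zeta))$. In particular $f^{-1}$ preserves
$\cN$.

Let $\gamma=(e_1,\dots,e_n)$ be a path that starts at $0$ and ends at $s$, where
$n=|\gamma|\ge0$. Put
\[
\omega_\gamma=u_{e_1}\cdots u_{e_n}\,\zeta_s\,v_{e_n}\cdots v_{e_1}\,y_2 .
\]
Then on $\B_d$
\begin{equation}\label{eq:g}
(z_0y_2)\circ f^{-1}=\sum_\gamma t^{|\gamma|}\omega_\gamma=\sum_\omega a_\omega\,\omega,
\qquad\text{where}\quad a_\omega=\sum_{\gamma:\ \omega_\gamma=\omega}t^{|\gamma|}.
\end{equation}
The series converges absolutely, since $\sum_\gamma t^{|\gamma|}\le2$. Let
\begin{equation}\label{eq:sigma}
\sigma=\sum_\gamma t^{2|\gamma|}.
\end{equation}
This is the sum of row $0$ of $(I-t^2M)^{-1}$, where $M$ is the adjacency matrix of
the graph. So $\sigma$ is a rational number that we can compute.

\begin{lem}\label{lem:prefix}
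No word $\omega_\gamma$ is a proper prefix of another. If the list is not ambiguous,
then $\sum a_\omega^2=\sigma$. If it is ambiguous, then $\sum a_\omega^2>\sigma$.
\end{lem}

\begin{proof}
A path from $0$ consists of a sequence $w$ of complete loops followed by a partial
loop, possibly empty, which is determined by the end vertex $s$. So paths correspond
to pairs $(w,s)$, and
\[
\omega_\gamma=u_w\,\alpha_s\,\zeta_s\,\beta_s\,v_w\,y_2 ,
\]
with words $\alpha_s,\beta_s$ in $y_1,y_2$ that depend only on $s$.

Suppose the word of $(w,s)$ is a prefix of the word of $(w',s')$. Each contains
exactly one $\zeta$. Hence $s=s'$, $u_w=u_{w'}$, and $v_wy_2$ is a prefix of
$v_{w'}y_2$. In each of these last two words, the final letter is the only $y_2$ in
an odd position. So $v_w=v_{w'}$.

This proves the first assertion. It also shows that $\gamma\mapsto\omega_\gamma$ is
injective exactly when the list is not ambiguous. Finally, $\sum a_\omega^2-\sigma$
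is the sum of the positive numbers $t^{|\gamma|+|\gamma'|}$ over the pairs
$\gamma\ne\gamma'$ with $\omega_\gamma=\omega_{\gamma'}$.
\end{proof}

\subsection{A norm computation}

\begin{prop}\label{prop:norm}
If the list is not ambiguous, then $\|Z_0Y_2\|^2<\sigma$ for all $(Y,Z)\in G_f$. If
it is ambiguous, then $\|Z_0Y_2\|^2>\sigma$ for some $(Y,Z)\in N_f$.
\end{prop}

\begin{proof}
Let $\mathcal P$ be a finite set of non-empty words, none a proper prefix of
another. For $X\in\B_d$ we have
\[
\sum_{\omega\in\mathcal P}\omega(X)\omega(X)^*\ \le\ \sum_jX_jX_j^* .
\]
This follows by grouping the words according to their first letter and inducting on
the maximal length. By Lemma~\ref{lem:prefix} and the Cauchy--Schwarz inequality,
\[
\Big\|\sum_\omega a_\omega\,\omega(X)\Big\|^2\le
\Big(\sum_\omega a_\omega^2\Big)\Big\|\sum_jX_jX_j^*\Big\| .
\]
Together with \eqref{eq:g} and Lemma~\ref{lem:prefix}, this proves the first
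assertion.

For the second, take the words of length at most $n$ as an orthonormal basis,
ordered by decreasing length. Let $S$ be the tuple of truncated left
multiplications by the variables. For $0<r<1$ we have $rS\in\B_d\cap\cN$. The
operator $\sum a_\omega\,\omega(rS)$ sends the empty word to a vector whose norm
squared is $\sum_{|\omega|\le n}r^{2|\omega|}a_\omega^2$. If the list is ambiguous,
this exceeds $\sigma$ for $n$ large and $r$ near $1$. Take $(Y,Z)=f^{-1}(rS)$.
\end{proof}

\section{Undecidability}\label{sec:undec}

\begin{thm}\label{thm:main}
From a Turing machine one can compute a matrix $\delta$ of free polynomials with
rational coefficients and $\delta(0)=0$, such that $G_\delta$ is bounded, its levels
are contractible, and the following hold.

(i) If the machine does not halt, a polynomial map carries $G_\delta$
biholomorphically onto $\B_d$.

(ii) If the machine halts, $G_\delta$ is not convexifiable.

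One can arrange either that $d$ is any prescribed integer $\ge3$, or that $\delta$
is bilinear.
\end{thm}

\begin{proof}
Compute the list of Lemma~\ref{lem:post}, and then $f$ and $\sigma$ as in
Subsection~\ref{ssec:construction}. By Lagrange's four-square theorem we can find a
column $c\in\mathbb Q^4$ with $\|c\|^2=1/\sigma$. Put
\[
\psi=c\,z_0y_2,\qquad\delta=f\oplus\psi .
\]
In version (I) there are $d=a+1$ variables, where $a\ge2$ is arbitrary. In version
(II), $\delta$ is bilinear.

The set $G_\delta$ is contained in $G_f$, so it is bounded. Both $z-\Phi_y(z)$ and
$\psi$ are linear in $z$. So each level contracts to $0$ by first shrinking $Z$ and
then shrinking $Y$. In particular $G^0_\delta=G_\delta$.

If the machine does not halt, Proposition~\ref{prop:norm} gives $\|\psi\|<1$ on
$G_f$. Then $G_\delta=G_f$, and $f$ is the required map. If the machine halts,
Proposition~\ref{prop:norm} gives a point of $N_f$ where $\|\psi\|>1$. Since $\psi$
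has no linear terms, Corollary~\ref{cor:obstruction} shows that $G_\delta$ is not
convexifiable.
\end{proof}

\begin{remark}
In three variables the matrix $\delta$ is $5$-by-$4$. In case (i), the Neumann series
for $f^{-1}$ converges uniformly on a ball of radius greater than $1$. So the result
is unchanged if one requires the map and its inverse to be bounded and holomorphic
beyond the boundary.

The same examples show that equality of two bounded free polyhedra is undecidable,
and so is their biholomorphic equivalence. By contrast, containment of bounded free
spectrahedra can be tested by a semidefinite program \cite{HKM13}.
\end{remark}

\begin{thm}\label{thm:top}
From a Turing machine one can compute a self-adjoint matrix $p$ of free polynomials
in four variables and their adjoints, with rational coefficients and $p(0)=I$, such
that $\Omega=\{X:p(X,X^*)>0\}$ is bounded and has connected levels. If the machine
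does not halt, a polynomial map carries $\Omega$ biholomorphically onto a free
spectrahedron. If the machine halts, some level of $\Omega$ is not homeomorphic to a
convex set.
\end{thm}

\begin{proof}
Use version (I) with $a=2$, and add a fourth variable $x$. Put
\[
q=1-\sigma^{-1}(x\,z_0\,y_2)^2,\qquad p=(1-ff^*)\oplus(1-xx^*)\oplus qq^* .
\]
Then $\Omega(n)$ is obtained from the connected open set $G_f(n)\times\B_1(n)$ by
removing the zeros of the polynomial $\det q$. So it is connected, and $\Omega$ is
bounded.

If the machine does not halt, Proposition~\ref{prop:norm} shows that nothing is
removed. Then $(f,x)$ maps $\Omega$ biholomorphically onto the free spectrahedron
$\B_3\times\B_1$.

If the machine halts, there is $(Y,Z)\in G_f(n)$ such that $T=\sigma^{-1/2}Z_0Y_2$
has norm greater than $1$. Choose unit vectors with $T\xi=\|T\|\eta$, and a number
$r$ with $\|T\|^{-1}<r<1$. Let $W=r\,\xi\eta^*$ and $\mu=r\|T\|>1$, so that
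$WT=\mu\,\xi\xi^*$. Along the loop $\theta\mapsto(Y,Z,e^{i\theta}W)$ we have
$\det q=1-\mu^2e^{2i\theta}$. So this loop lies in $\Omega(n)$, and its image under
$\det q$ winds twice around $0$. Since $\det q$ does not vanish on $\Omega(n)$, this
level is not simply connected.
\end{proof}

\begin{thm}\label{thm:complete}
There is an algorithm which, given a matrix $\delta$ of free polynomials with
coefficients in $\mathbb{Q}[i]$, $\delta(0)=0$ and $G_\delta$ bounded, halts if and
only if $G^0_\delta$ is not convexifiable. Hence convexifiability of these domains
is $\Pi^0_1$-complete. It is decidable for those $\delta$ whose only non-zero block,
up to unitary factors, is $\delta$ itself.
\end{thm}

\begin{proof}
A block of $\delta$ is given by a pair of orthogonal projections $P_1,P_2$ with
$\delta P_1=P_2\delta$. We identify it with $\kappa=\delta P_1$, which differs from
it only by zero rows and columns. For $n\ge2$, let $\mathcal S_n$ be the set of
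triples $(P_1,P_2,C)$, with $C$ a contraction, for which condition (a) of
Proposition~\ref{prop:crit} holds on the levels up to $n$, and condition (b) holds
for the words of length at most $n$.

Condition (a) is closed in $P_1$, because $\|\delta(X)P_1\|<1$ is an open condition
for each $X$. On level $2$ it forces the $E_j$ to be linearly independent, as we saw
in the proof of Proposition~\ref{prop:crit}. Given this, (b) says that certain
families of matrices span a space of dimension at most $d$, which is also a closed
condition. So the $\mathcal S_n$ form a decreasing sequence of compact sets.

By Proposition~\ref{prop:crit}, $G^0_\delta$ is convexifiable if and only if their
intersection is non-empty, that is, if and only if every $\mathcal S_n$ is
non-empty. Each $\mathcal S_n$ is defined by a first order formula over $\mathbb R$
that we can write down, so Tarski's algorithm \cite{Tar} decides whether it is
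empty. Searching for an empty $\mathcal S_n$ is the required algorithm. Completeness
now follows from Theorem~\ref{thm:main}.

In the last case of the theorem we must have $\kappa=\delta$, and (a) is automatic.
The series $\delta(I-C\delta)^{-1}$ is rational. Its coefficients have the form
$\alpha\,w(A)\,\beta$, where $A$ is a tuple of $D$-by-$D$ matrices and $D$ can be
computed from $d$ and the size and degree of $\delta$; see \cite{BR}. The matrices
$w(A)$ are spanned by those with $|w|\le D^2$. So (b) need only be tested on
these words, and one application of Tarski's algorithm decides the question.
\end{proof}

\begin{remark}
Our construction needs two variables for the alphabet and one for the grammar. We
do not know whether convexifiability is decidable for bounded polyhedra in one or
two variables.
\end{remark}

\section{Index}\label{sec:index}

\subsection{Notation}

\noindent
$\Lambda_A$, $\cD_A$, $\B_d$: \eqref{eq:DA} and the surrounding text\\
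$G_\delta$, $G^0_\delta$: Definition~\ref{def:polyhedron}\\
$\cN$, $N_\delta$: \eqref{eq:N}\\
$\Cay$: before \eqref{eq:cay}\\
$\delta^\pi$: Definition~\ref{def:block}\\
$\hat F$: after Lemma~\ref{lem:EW}\\
$f$, $\Phi_y$: \eqref{eq:f}\\
$\omega_\gamma$, $a_\omega$, $\sigma$: \eqref{eq:g} and \eqref{eq:sigma}

\subsection{Definitions}

\noindent
matrix convex, convexifiable: Definition~\ref{def:convexifiable}\\
free polyhedron, principal component, bilinear: Definition~\ref{def:polyhedron}\\
series, square: first paragraph of Section~\ref{sec:basic}\\
Herglotz: Definition~\ref{def:herglotz}\\
block, ampliation: Definition~\ref{def:block}\\
dilation, maximal: before Lemma~\ref{lem:max}\\
ambiguous: first paragraph of Section~\ref{sec:words}

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, Global holomorphic functions in several
non-commuting variables, \emph{Canad. J. Math.} 67 (2015), 241--285.

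\bibitem{Arv} W. Arveson, The noncommutative Choquet boundary,
\emph{J. Amer. Math. Soc.} 21 (2008), 1065--1084.

\bibitem{AHKM} M. Augat, J. W. Helton, I. Klep and S. McCullough, Bianalytic maps
between free spectrahedra, \emph{Math. Ann.} 371 (2018), 883--959.

\bibitem{BGM} J. A. Ball, G. Groenewald and T. Malakorn, Conservative structured
noncommutative multidimensional linear systems, \emph{Oper. Theory Adv. Appl.} 161,
Birkh\"auser, 2006.

\bibitem{BMV} J. A. Ball, G. Marx and V. Vinnikov, Interpolation and
transfer-function realization for the noncommutative Schur--Agler class,
\emph{Oper. Theory Adv. Appl.} 262, Birkh\"auser, 2018.

\bibitem{BR} J. Berstel and C. Reutenauer, \emph{Noncommutative Rational Series with
Applications}, Cambridge University Press, 2011.

\bibitem{CHK} J. Cassaigne, T. Harju and J. Karhum\"aki, On the undecidability of
freeness of matrix semigroups, \emph{Internat. J. Algebra Comput.} 9 (1999),
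295--305.

\bibitem{DM} M. Dritschel and S. McCullough, Boundary representations for families
of representations of operator algebras and spaces, \emph{J. Operator Theory} 53
(2005), 159--167.

\bibitem{DHKMV} H. Dym, J. W. Helton, I. Klep, S. McCullough and J. Vol\v{c}i\v{c},
Plurisubharmonic noncommutative rational functions, arXiv:1908.01895.

\bibitem{EW} E. G. Effros and S. Winkler, Matrix convexity: operator analogues of
the bipolar and Hahn--Banach theorems, \emph{J. Funct. Anal.} 144 (1997), 117--152.

\bibitem{HKM11} J. W. Helton, I. Klep and S. McCullough, Proper analytic free maps,
\emph{J. Funct. Anal.} 260 (2011), 1476--1490.

\bibitem{HKM12} J. W. Helton, I. Klep and S. McCullough, Free analysis, convexity
and LMI domains, arXiv:1206.2401.

\bibitem{HKM13} J. W. Helton, I. Klep and S. McCullough, The matricial relaxation of
a linear matrix inequality, \emph{Math. Program.} 138 (2013), 401--445.

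\bibitem{HKMV20} J. W. Helton, I. Klep, S. McCullough and J. Vol\v{c}i\v{c},
Bianalytic free maps between spectrahedra and spectraballs, \emph{J. Funct. Anal.}
278 (2020), 108472.

\bibitem{HKMV21} J. W. Helton, I. Klep, S. McCullough and J. Vol\v{c}i\v{c},
Noncommutative polynomials describing convex sets, \emph{Found. Comput. Math.} 21
(2021), 575--611.

\bibitem{HM} J. W. Helton and S. McCullough, Every convex free basic semi-algebraic
set has an LMI representation, \emph{Ann. of Math.} 176 (2012), 979--1013.

\bibitem{KVV} D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, \emph{Foundations of
Free Noncommutative Function Theory}, American Mathematical Society, 2014.

\bibitem{KBS} D. A. Klarner, J.-C. Birget and W. Satterfield, On the undecidability
of the freeness of integer matrix semigroups, \emph{Internat. J. Algebra Comput.} 1
(1991), 223--226.

\bibitem{Post} E. L. Post, A variant of a recursively unsolvable problem,
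\emph{Bull. Amer. Math. Soc.} 52 (1946), 264--268.

\bibitem{Sip} M. Sipser, \emph{Introduction to the Theory of Computation}, 3rd ed.,
Cengage, 2013, Section 5.2.

\bibitem{Tar} A. Tarski, \emph{A Decision Method for Elementary Algebra and
Geometry}, University of California Press, 1951.

\bibitem{LMI} \emph{When can a control problem be turned into an LMI? Algebraic and
topological obstructions to convexification}, preprint, arXiv:2612.42821.

\end{thebibliography}
\end{document}
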